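# Kinetic Simulation of Field Quanta at Subpolynomial Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop the collision picture of quantum electrodynamics into a nonperturbative simulation method with proven error bounds. At fixed ultraviolet cutoff, for any charge, any finite time and infinite volume, local time-correlation functions are obtained with accuracy $\varepsilon=e^{-L}$ at a cost that grows more slowly than every power of $1/\varepsilon$. The logarithm of the cost is $O(L^{8/9}\ln L)$ for the four-photon theory with a causal cutoff, and $O(L^{3/4}\ln L)$ for the gauge-invariant lattice theory. The lattice method applies to general finite-range Hamiltonians with product initial states in $d$ dimensions, where the exponent is $d/(d+1)$. For $d\ge2$, the best previous cost bound was a power of $1/\varepsilon$. Under the exponential time hypothesis, our exponent is optimal for this class of systems. A stochastic version of the method has no systematic error.

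## I. Introduction

We aim to turn the simulation of colliding field quanta into a nonperturbative method of guaranteed accuracy. Öttinger [1] proposed to compute the time-correlation functions of quantum electrodynamics (QED) by sampling sequences of emission, absorption and pair processes. He tested the idea on the one-loop magnetic moment of the electron, which involves three collisions. For longer sequences he suggested limiting the numbers of collisions and quanta, without bounds on the systematic or statistical errors. Even when the variance is finite, averaging requires of the order of $\varepsilon^{-2}$ trajectories for an accuracy $\varepsilon$.

Stochastic unravelings have since been developed further [2], and tensor networks have reached real-time lattice QED in three dimensions [3]. Proven cost estimates come from the general theory of lattice systems. Zhao, Marvian and Tong [4] obtained the rate $\varepsilon^{-2}$ for weakly interacting fermions over a limited time. Wild and Alhambra [5] obtained a power of $1/\varepsilon$ for spin systems at any fixed time. The best general bound known to us in $d\ge2$ dimensions is that of McDonough, Yin, Lucas and Zhang [6],

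$$\ln(\text{cost})=O\big[T^d(1+L/T)\big],\qquad L=\ln(1/\varepsilon),\tag{1}$$

where $T\ge1$ measures the elapsed time. They argued heuristically that this scaling is the best possible. Costs below every power of $1/\varepsilon$ were known in one dimension, from matrix-product constructions [7].

We reach such costs for QED in three space dimensions. We first treat the four-photon theory of Ref. [1], with a cutoff that respects causality. We then treat the unitary and gauge-invariant lattice theory. There we replace Eq. (1), for product initial states, by

$$\ln(\text{cost})=O\big[T^d(1+L/T)^{d/(d+1)}\ln(T+L)\big].\tag{2}$$

Section II deals with the four-photon theory. Section III introduces the lattice theory and its collision histories, and Section IV derives Eq. (2). In Section V we construct the stochastic version and prove a matching lower bound. The scope of the results is discussed in Section VI. The Appendix treats fermion signs and rounding.

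We set $\hbar$, the speed of light and the lattice spacing equal to one, and we assume $L\ge2$. It suffices to reach a fixed multiple of the accuracy $\varepsilon$, because this only shifts $L$ by a constant. All results are analytical.

## II. Four-photon theory

### A. Free quantum fields

As in Ref. [1], we use the Dirac field $\psi$ and the Gupta–Bleuler potential $A_\mu$ with transverse, longitudinal and temporal photons. Let $G^>(x)$ denote either of the free vacuum averages $\langle A_\mu(x)A_\nu(0)\rangle$ and $\langle\psi(x)\bar\psi(0)\rangle$. Let $G^<(x)$ be the average in the opposite order, with a minus sign for fermions. We define

$$G_H=\tfrac12(G^>+G^<),\quad G_R=\Theta(x^0)(G^>-G^<),\quad G_A=-\Theta(-x^0)(G^>-G^<).$$

With four photons there is no instantaneous Coulomb term. For both fields, $G_R$ and $G_A$ are therefore supported in the closed forward and backward light cones, respectively. A collision acts either on the ket ($a=+1$) or on the bra ($a=-1$), and the contraction between two collisions is [8]

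$$G^{ab}=G_H+\tfrac12\,(b\,G_R+a\,G_A).\tag{3}$$

We call a function *regular* if, on each compact set, its derivatives of every order $j$ are bounded by $c^{j+1}(j!)^2$ for some $c$. This is the Gevrey class of order two. It is closed under products and contains the usual bump functions built from $e^{-1/u}$.

To introduce a cutoff $q_{\max}$, choose a regular $f\ge0$ with unit integral, supported in the forward cone within distance $1/q_{\max}$ of the origin. With $\check f(x)=f(-x)$, we replace

$$G_R\to f*G_R,\qquad G_A\to\check f*G_A,\qquad G_H\to f*\check f*G_H.\tag{4}$$

This suppresses momenta above $q_{\max}$, and the original distributions are recovered for $q_{\max}\to\infty$. The support properties survive because the cones are closed under addition. The new propagators are regular because a distribution has finite order on compact sets. We use no infrared cutoff.

### B. Interactions and correlation functions

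We start from the free vacuum at time zero. The interaction is $e_0\chi(x^0)\int d^3x\,\bar\psi\gamma^\mu\psi A_\mu$, where the polynomial $\chi$ can be used to switch the charge on gradually.

Let $\Phi$ be a product of $k$ fields at given points with times in $[0,t]$, all with $a=+1$. Its time-ordered correlation function is

$$C=\sum_{n\ge0}\frac{(-ie_0)^n}{n!}\int d^4x_1\cdots d^4x_n\,F_n,\tag{5}$$

$$F_n=\sum_{a_1,\dots,a_n}\Big\langle\Phi\prod_{j=1}^n a_j\,\chi(x_j^0)\,(\bar\psi\gamma^\mu\psi A_\mu)(x_j,a_j)\Big\rangle,\qquad 0\le x_j^0\le t.$$

The brackets are evaluated by Wick's rule with Eqs. (3) and (4). Equation (5) defines the cutoff theory. The choices $\Phi=\psi\bar\psi$, $AA$ and $\psi A\bar\psi$ are the space-time propagators and the vertex correlation of Ref. [1], for a finite preparation time.

In the rest of this section, $c$ and $\kappa$ are positive constants that may change from line to line. They may depend on everything except $n$ and $\varepsilon$.

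### C. Truncations

We first confine the integrals by a largest-time argument [9]. Let $\mathcal K$ be the union of the backward cones of the $k$ external points. If some collisions lie outside $\mathcal K$, let $x_j$ be a latest one among them.

The interior of the forward cone of $x_j$ contains no point of $\mathcal K$ and no other collision. By Eq. (3), no contraction depends on $a_j$. This includes self-contractions, because the smoothed $G_R$ and $G_A$ vanish on the boundaries of their cones. The sum over $a_j$ therefore gives zero. We may thus integrate each $x_j$ over one fixed rectangular box containing $\mathcal K\cap\{x^0\ge0\}$.

Next we limit the number of collisions. The Pauli principle has long been known to make cutoff perturbation series converge [10], and determinants have been used in real-time Monte Carlo methods [11]. We need in addition the rapid decay of determinants of smooth kernels, which goes back to Ref. [12].

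For fixed indices, the fermion contractions sum to a determinant of size $n'\ge n$. Multiply the fermion propagator by a regular bump function that equals one on all relevant coordinate differences, and expand it in a Fourier series on a larger box. The coefficients $\hat G(p)$, $p\in\mathbb Z^4$, are $8\times8$ matrices in the spinor and bra-ket indices. Integrating by parts $j$ times bounds them by $c\,(cj^2/|p|)^j$. Taking $j$ to be a small multiple of $|p|^{1/2}$ gives

$$\|\hat G(p)\|\le c\,\lambda_p^3,\qquad\lambda_p=e^{-\kappa|p|^{1/2}}.$$

The matrix of contractions hence has the form $U\lambda W$. Here $\lambda$ is diagonal, with each $\lambda_p$ repeated eight times. Up to phases, the nonzero entries of $U$ are $\lambda_p$, and the entries of $W$ are those of $\lambda_p^{-2}\hat G(p)$. The rows of $U$ and the columns of $W$ have bounded Euclidean norm. The Cauchy–Binet formula and the inequalities of Cauchy–Schwarz and Hadamard yield

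$$|\det U\lambda W|\le\sqrt{\det UU^\dagger\,\det W^\dagger W}\;\max_{|I|=n'}\prod_{i\in I}\lambda_i\le c^{\,n'}\max_{|I|=n'}\prod_{i\in I}\lambda_i.$$

Only $O(R^4)$ indices have $|p|\le R$. For large $n'$, at least half of the indices in any set $I$ thus have $|p|\ge\kappa\,n'^{1/4}$, and the product is at most $\exp(-\kappa n'^{9/8})$.

The photon pairings, index sums and integrations contribute at most $c^{n+1}(n+k)!$, which is negligible on this scale. The $n$th term of Eq. (5) is therefore bounded by

$$c\,\exp(-\kappa\,n^{9/8}).\tag{6}$$

The series converges for every $e_0$, and $O(L^{8/9})$ collisions suffice for the accuracy $\varepsilon$.

### D. Procedure

We evaluate each retained term by Gaussian quadrature with $\nu$ nodes in each of its $4n$ coordinates. The function $F_n$ is a sum of $e^{O(n\ln n)}$ products of $O(n)$ propagators. In each product, a given coordinate enters at most three propagators. The $j$th derivative of $F_n$ in that coordinate is thus bounded by $e^{O(n\ln n)}c^j(j!)^2$.

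By Jackson's theorem [13], a function $F$ on a fixed interval lies within $(c/\nu)^j\sup|F^{(j)}|$ of a polynomial of degree $2\nu-1$, for any $j\le\nu$. Gaussian quadrature has positive weights and is exact for such polynomials. We take $j$ to be a small multiple of $\sqrt\nu$ and replace the integrals by sums one at a time. The total error is at most $\exp[O(n\ln n)-\kappa\sqrt\nu]$.

Hence $\nu=O(L^2)$ is sufficient, and the work for one term is $\nu^{4n}e^{O(n\ln n)}=e^{O(n\ln L)}$. We have shown the following.

**Result 1.** *For every fixed charge, mass, cutoff, time and set of external points, the correlation function (5) exists in infinite volume. It can be computed with error at most $\varepsilon$ from $\exp[O(L^{8/9}\ln L)]$ arithmetic operations and evaluations of the free propagators (4).*

## III. Lattice theory

The cutoff (4) keeps causality, but it need not keep unitarity or gauge invariance. A spatial lattice keeps both. However, it has no sharp light cone, and expansions in time can have a finite radius of convergence in infinite volume [14]. A different procedure is needed.

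### A. Fields and collision rules

We use the Kogut–Susskind Hamiltonian [15] with Wilson fermions, $H=H^{(0)}+H^{(1)}$, where

$$H^{(0)}=\sum_x\Big[\frac{e_0^2}{2}\sum_jE_{x,j}^2+(m+3)\,\bar\psi_x\psi_x\Big],$$

$$H^{(1)}=-\frac12\sum_{x,j}\bar\psi_x(1+i\gamma^j)U_{x,j}\psi_{x+\hat\jmath}-\frac1{2e_0^2}\sum_\square U_\square+\text{h.c.}\tag{7}$$

The flux $E_{x,j}$ on a link takes all integer values. The unitary operator $U_{x,j}$ raises it by one, and $U_\square$ is the oriented product around a plaquette. Base vectors are lists of electrons, positrons and fluxes, and $H^{(0)}$ is diagonal in this basis. A collision moves a charge, creates or annihilates a pair, or adds a flux loop.

We assign each link to its starting site. Then Eq. (7) is a special case of a Hamiltonian on $\mathbb Z^d$ of the form

$$H=\sum_xh^{(0)}_x+\sum_xh_x.\tag{8}$$

Here $h_x^{(0)}$ acts on the site $x$, and $h_x$ is bounded and acts on the *cell* $x+\{0,1\}^d$. All terms are self-adjoint and even in the fermion fields. Any bounded finite-range interaction takes this form after grouping sites.

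We choose the unit of time such that $\|h_x\|\le1/2$. For Eq. (7), where $\|h_x\|\le6+3/e_0^2$ originally, this is a fixed rescaling. Distances are measured in the maximum norm. A cell overlaps $\Delta=3^d$ cells, including itself.

### B. Correlation functions

Let $|\phi\rangle$ be a product of site states of definite fermion parity. Let $O_1,\dots,O_P$ be operators of definite parity and norm at most one, supported in $X=\{0,\dots,\ell_0-1\}^d$. For Hamiltonians $H_p$ of the form (8) and durations $t_p\ge0$, we consider

$$C=\langle\phi|\,\mathcal S_P\cdots\mathcal S_1(1)\,|\phi\rangle,\qquad\mathcal S_p(B)=e^{iH_pt_p}\,B\,O_p\,e^{-iH_pt_p}.\tag{9}$$

With $H_p=\pm H$, this gives multi-time correlation functions in any operator order. Further steps with $O_p=1$ and varying couplings describe a preparation of the state. We put

$$t=\sum_pt_p,\qquad T=P+\ell_0+t.$$

### C. Collision histories

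We lay the $P$ steps end to end on the interval $[0,t]$. The words "earlier" and "before" refer to this interval. A *history* $\omega$ is a finite list of collisions $(x_i,s_i)$ with $0<s_1<\dots<s_n<t$.

To obtain its amplitude $w(\omega)$, we start from the identity operator. We apply the free evolution, the insertions $O_p$ and the commutators $i[h_{x_i},\,\cdot\,]$ in their order of occurrence, and take the expectation in $|\phi\rangle$. In a finite volume, the Dyson expansion is the absolutely convergent expression

$$C=\int d\omega\,w(\omega),$$

where $\int d\omega$ includes the sums over $n$ and the positions. We need two properties, which also hold for unbounded $h_x^{(0)}$.

*Connectedness.* The amplitude vanishes unless the cell of every collision overlaps $X$ or the cell of an earlier collision. The reason is that free evolution does not enlarge supports, and an even operator commutes with all operators on other sites.

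*Resummation.* Fix the positions and times of some marked collisions. For every $x$, prescribe time intervals in which further collisions are allowed. Then the integral of $w$ over all these further collisions has modulus at most one. Indeed, they sum to a unitary evolution with the forbidden terms switched off, and each marked commutator or insertion has norm at most one.

## IV. Simulations on the lattice

### A. Basic ideas

In the process of Ref. [1], a base vector jumps at a rate $r_0$ to one randomly chosen term of $1-iH^{(1)}/r_0$, divided by the probability of that choice. For Eq. (7) with $N_\square$ plaquettes, each jump multiplies the mean modulus of the weight by at least $1+N_\square/(r_0e_0^2)$, whatever the probabilities. The mean modulus thus grows exponentially with volume and time. We therefore sum large families of histories together.

Suppose that space is cut into cubes. Once the collisions across the cuts are specified, the cubes evolve independently. No fixed set of cuts is crossed rarely by all important histories. However, each such history crosses *some translate* of the cuts only rarely, and we can sort the histories accordingly without listing them.

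Shifted cuts are due to Baker [16], and Zbarsky [17] used them to count self-avoiding walks in subexponential time. Summing over the operations that cross a fixed cut is familiar from the simulation of quantum circuits [18]. Our contribution is to combine these devices with a convergent resummation of real-time dynamics.

### B. Truncations

We tile the lattice with *blocks* $\ell\beta+\{0,\dots,\ell-1\}^d$, labeled by $\beta\in\mathbb Z^d$. Put $\kappa_0=2^{-d-4}$ and choose an even $\ell=2r$ of order $T$ such that

$$\ell\ge\ell_0,\qquad r\ge e^2\Delta\,t,\qquad\ell^d\le e^{r/2},\qquad e^{\kappa_0\ell}\ge2\Delta^2.\tag{10}$$

A history *visits* a block if one of its positions $x_i$ lies in it. Let $\Gamma(\omega)$ consist of the block $0$ and all visited blocks. If $w(\omega)\neq0$, this set is connected, where blocks are neighbors if their labels have distance one. There are at most $\Delta^{2k}$ connected sets of $k$ blocks containing $0$, as one sees by walking around a spanning tree.

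**Number of blocks.** The following estimate is a version of the volume-tail bound of Ref. [6], which builds on Ref. [19]. We derive it because we need fermions, unbounded site terms and several insertions.

Fix a connected $\Gamma$ with $k\ge2\Delta$ blocks. Remove the blocks at distance at most one from $0$, and sort the others by the parities of their $d$ coordinates. The largest class $\Gamma'$ has at least $k/2^{d+1}$ members. They lie more than $\ell$ sites away from each other and from $X$.

For each nonzero block of $\Gamma\setminus\Gamma'$, write the indicator of "visited" as one minus the indicator of "not visited". The integral over $\Gamma(\omega)=\Gamma$ becomes a signed sum of at most $2^k$ integrals. Each runs over the histories that stay in some subset of $\Gamma$ and visit all of $\Gamma'$.

In such a history, we mark a chain of $r$ collisions for every $\beta\in\Gamma'$. The first, $(y_1,s^1)$, is the earliest collision in $\beta$. Recursively, $(y_{i+1},s^{i+1})$ is the earliest collision whose cell overlaps the cell of $y_i$. These cells cannot reach $X$, so connectedness gives $s^1>\dots>s^r$ whenever $w\ne0$. Chains of different blocks are disjoint, because each stays within $r-1$ sites of its block.

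A history has prescribed chains exactly if it contains their collisions and, for each chain,

- has no collision in $\beta$ before $s^1$, and
- has no collision overlapping the cell of $y_i$ before $s^{i+1}$, for $i<r$.

These conditions only forbid certain positions during certain time intervals. By resummation, the histories with prescribed chains contribute at most one in modulus. Summing over the positions and ordered times of one chain gives at most

$$\ell^d\,\Delta^{r-1}\,t^r/r!\le\ell^de^{-r}\le e^{-r/2}.$$

We conclude that

$$\Big|\int_{\Gamma(\omega)=\Gamma}d\omega\,w\Big|\le2^ke^{-r|\Gamma'|/2}\le2^ke^{-2\kappa_0\ell k}.\tag{11}$$

We keep only the histories with $|\Gamma(\omega)|\le M$, where

$$M=\max\{2\Delta,\lceil L/(\kappa_0\ell)\rceil\}=O(1+L/T).\tag{12}$$

By Eqs. (10) and (11), the error is at most $\sum_{k>M}e^{-\kappa_0\ell k}\le\varepsilon$ in every volume.

The retained histories of nonzero amplitude lie in a box $\Omega$ of $V\le(2M\ell)^d$ sites. Their sum is the same for all volumes containing $\Omega$. As $\varepsilon$ is arbitrary, the infinite-volume limit of $C$ exists and obeys the same error bound. From now on we work in $\Omega$.

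**Number of face collisions.** A *face collision* is one whose cell leaves its block, that is, $x_a+1\equiv0\pmod\ell$ for some direction $a$. There are at most $d\ell^{d-1}$ such positions per block.

Consider the histories that stay in a given set of at most $M$ blocks and have exactly $j$ face collisions. Marking these collisions and resumming the others bounds their contribution by $\rho^j/j!$, with $\rho=d\ell^{d-1}Mt$.

There are at most $(2\Delta^2)^M$ retained connected sets $\Gamma$, and inclusion–exclusion produces at most $2^M$ terms for each. We keep only the histories with at most

$$b=\lceil e^2\rho+M\ln(4\Delta^2)+L\rceil=O(T^dM)\tag{13}$$

face collisions. The additional error is at most

$$(4\Delta^2)^M\sum_{j>b}\frac{\rho^j}{j!}\le(4\Delta^2)^Me^{-b}\le\varepsilon.$$

**Order in time.** We now assume that each site has at most $D$ states and that $\|h_x^{(0)}\|\le J_0$. QED is reduced to this case in Section IV D.

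The two preceding truncations refer only to the positions of the collisions. They therefore only delete terms from the Taylor expansion of Eq. (9) in $t_1,\dots,t_P$. The terms of total degree $n$ are bounded by $[V(1+2J_0)t]^n/n!$. Keeping the degrees up to

$$N=\lceil e^2V(1+2J_0)t+L\rceil\tag{14}$$

causes a further error of at most $\varepsilon$.

We call the result of the three truncations $\tilde C$, so that $|C-\tilde C|\le3\varepsilon$. The numbers $M$, $V$, $b$ and $N$ are bounded by fixed powers of

$$Q=T+L+D+J_0.$$

### C. Procedure

We now evaluate $\tilde C$ exactly. Listing the sets $\Gamma$ would already cost $e^{O(M)}$, a power of $1/\varepsilon$, so we must avoid even that.

**Counting variables.** Fix an integer $K$. In each direction $a$, we sort the block faces into $K$ periodic families. Let $n_{a,j}(\omega)$ be the number of collisions with $x_a+1\equiv j\ell\pmod{K\ell}$, for $j=0,\dots,K-1$. If $n_0(\omega)$ is the number of face collisions, then $\sum_jn_{a,j}\le n_0$ for every $a$. We introduce the formal series

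$$Z=\int d\omega\;w(\omega)\;z^{|\Gamma(\omega)|-1}\,u_0^{n_0}\prod_{a,j}u_{a,j}^{n_{a,j}},\tag{15}$$

expanded to degree $N$ in the times. Then $\tilde C$ is the sum of the coefficients of degree less than $M$ in $z$ and at most $b$ in $u_0$. The variables $u$ simply attach a monomial $u(x)$ to each collision at $x$.

**Choice of cuts.** A vector $\mathbf j=(j_1,\dots,j_d)$ selects one family of faces per direction. These faces cut space into *cubes* of $K^d$ blocks. We call a collision *cut* if its cell meets more than one cube. Let $Z_{\mathbf j}$ be the series (15) restricted to histories with at most

$$q=\lfloor db/K\rfloor$$

cut collisions.

Take any monomial of $Z$ with $n_0\le b$. For each $a$, choose the $j_a$ for which $n_{a,j_a}$ is smallest, so that $n_{a,j_a}\le b/K$. Every history contributing to this monomial then has at most $q$ cut collisions. Hence *this monomial has the same coefficient in $Z$ and in $Z_{\mathbf j}$.*

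It is thus sufficient to compute the $K^d$ series $Z_{\mathbf j}$ and to read each coefficient from a suitable one. No error is introduced by the cuts.

**Switches.** To make the power of $z$ local, we give each block $\beta\ne0$ an independent switch $\sigma_\beta$. It equals $1$ with weight $z$ and $0$ with weight $1-z$, and we set $\sigma_0=1$. We multiply each collision by the switch of the block $\beta(x)$ that contains its position. For every history, the weighted sum over the switches is

$$\mathrm E\Big(\prod_i\sigma_{\beta(x_i)}\Big)=z^{|\Gamma(\omega)|-1}.\tag{16}$$

Each block belongs to one cube, so this sum can be performed cube by cube.

**Factorization.** We write the commutator of each cut collision as a left minus a right multiplication. We also expand its $h_x$ into at most $D^{2^{d+1}}$ products of single-site matrix units.

A *skeleton* is an ordered list of $q'\le q$ cut collisions. For each of them it specifies the position, the step $p$, the side of multiplication and one product of matrix units. The number of skeletons is at most

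$$(q+1)\big(2PVD^{2^{d+1}}\big)^q=Q^{O(q+1)}.\tag{17}$$

The cut collisions divide the $P$ steps into $q'+P$ intervals of lengths $\tau_i$. Within an interval, the free evolution and all uncut collisions sum to $\prod_c\exp(\tau_i\mathcal L_c)$, where $c$ runs over the cubes and

$$\mathcal L_c=i\Big[\sum_{x\in c}h_x^{(0)}+\sum_{x\in c\ \text{uncut}}\sigma_{\beta(x)}\,u(x)\,h_x\,,\ \cdot\ \Big].\tag{18}$$

The insertions act in the cube containing block $0$. The operators of the skeleton and the state $|\phi\rangle$ are products over cubes. The contribution of a skeleton at fixed times is therefore a known numerical factor, including a fermion sign (see Appendix), times

$$\prod_c\varphi_c(\tau,z,u).\tag{19}$$

To obtain $\varphi_c$, we start from the identity on the cube $c$. We apply, in order, the exponentials of Eq. (18), the matrix units belonging to $c$ and any insertions. We take the expectation in the state of $c$ and multiply by the switches of the cut collisions positioned in $c$. Finally, we sum over the at most $2^{K^d}$ switch settings with their weights. These are matrix operations in dimension at most $D^{2(K\ell)^d}$.

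We compute and multiply the factors (19) as truncated power series. We keep total degree at most $N-q'$ in the $\tau_i$, degree less than $M$ in $z$, and degree at most $b$ in each $u$. The number of monomials is at most

$$(N+1)^{q+P}\,M\,(b+1)^{dK+1}.\tag{20}$$

The times are then integrated exactly. In a step with $q_p$ cut collisions, whose intervals add up to $t_p$, Dirichlet's formula gives

$$\int\prod_{i=0}^{q_p}\tau_i^{m_i}=t_p^{\,q_p+\sum_im_i}\;\frac{\prod_im_i!}{(q_p+\sum_im_i)!}.$$

Summing over the skeletons yields all required coefficients of $Z_{\mathbf j}$.

**Cost.** The work is polynomial in $Q$, in $2^{K^d}$, in the matrix dimension and in the numbers (17) and (20). Thus

$$\ln(\text{cost})=O\big\{\big[(K\ell)^d+b/K+P+K\big]\ln Q\big\}.$$

We choose $K=\lceil M^{1/(d+1)}\rceil$. By Eq. (13), every term in the square brackets is $O(T^dM^{d/(d+1)})$. With Eq. (12), we arrive at our central result.

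**Result 2.** *Consider Hamiltonians (8) with at most $D$ states per site, $\|h_x\|\le1/2$ and $\|h_x^{(0)}\|\le J_0$, in finite or infinite volume. The correlation function (9) can be computed deterministically, with error at most $\varepsilon$, in*

$$\exp\Big\{c_d\,T^d\,(1+L/T)^{d/(d+1)}\,\ln(T+L+D+J_0)\Big\}\tag{21}$$

*bit operations, where $c_d$ depends only on $d$. The input data are needed to $Q^{O(1)}$ digits.*

At fixed $T$, this cost is $\varepsilon^{-o(1)}$. For product states, the dependence on $\varepsilon$ in Eq. (1) is therefore not the best possible.

### D. Example

For QED we must still deal with the unbounded flux. Sharper truncation bounds are available [20], but an elementary one is sufficient.

Let $|\phi\rangle$ be a base vector with fluxes bounded by a constant $E_*$, and let each $O_p$ change any flux by at most $E_*$. After normalization, this covers charge and current densities, magnetic plaquette operators, and fermion fields joined by a Wilson line of bounded length.

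The estimate (11) holds without a flux cutoff. Restricting the theory to the box $\Omega$ therefore changes $C$ by at most $2\varepsilon$. In that box, we project all operators onto the fluxes

$$|E|\le E_{\max}=(P+1)E_*+n_1,\qquad n_1=\lceil e^2Vt+L\rceil.$$

A collision changes each flux by at most one, so histories with at most $n_1$ collisions keep their amplitudes. The others contribute at most $\sum_{n>n_1}(Vt)^n/n!\le\varepsilon$, both before and after the projection.

The projected theory has $D=16(2E_{\max}+1)^3$ and $J_0=O(E_{\max}^2)$. Both are polynomial in $T+L$, and we can apply Eq. (21) with $d=3$.

**Result 3.** *For any fixed $e_0\ne0$ and $m$, these correlation functions of the untruncated, infinite-volume theory (7) can be computed with error at most $\varepsilon$ at the cost*

$$\exp\big\{O\big[T^{9/4}(T+L)^{3/4}\ln(T+L)\big]\big\}.\tag{22}$$

The cost (22) remains polynomial in $1/\varepsilon$ for times growing like $L^{1/9}/(\ln L)^{4/9}$. Equation (1) gives a polynomial cost only for bounded times.

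## V. Stochastic simulation and limits of efficiency

### A. Removing the systematic error

We now apply the randomization of Refs. [21,22]. Keep all physical parameters fixed, and let $C_j$ be the output of either procedure for the accuracy $2^{-j}\varepsilon$. Draw an integer $I\ge1$ with probability $2^{-I}$ and return

$$\hat C=C_0+2^I\,(C_I-C_{I-1}).\tag{23}$$

The expectation telescopes to $\mathrm E(\hat C)=C$. Since $|C_j-C_{j-1}|\le3\cdot2^{-j}\varepsilon$, every single realization satisfies $|\hat C-C|\le4\varepsilon$.

Let $\gamma=8/9$ for the four-photon theory and $\gamma=3/4$ for lattice QED. We have $(L+j)^\gamma\ln(L+j)=O(L^\gamma\ln L+j^\gamma\ln j)$. As $\gamma<1$, the expected cost is

$$\sum_j2^{-j}\,e^{O[(L+j)^\gamma\ln(L+j)]}=e^{O(L^\gamma\ln L)}.$$

We thus have an unbiased simulation whose statistical error decreases faster than every power of the expected computer time.

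### B. A lower bound

The exponential time hypothesis, combined with the sparsification lemma [23], implies that no deterministic algorithm decides 3-SAT formulas with at most $\nu$ variables and $\nu$ clauses in time $2^{o(\nu)}$. We encode such a formula in a correlation function at an arbitrary fixed time $t>0$. We use Feynman's cursor [24], together with the observation of Ref. [25] that high accuracy resolves long paths in a short time.

Place the variables as bits on a cube of side $\lceil\nu^{1/d}\rceil$ at the origin. Each site may also hold a cursor, which carries a step number $j\in\{0,\dots,n\}$ and two memory bits.

For each clause, the cursor walks to the first two variables and adds them modulo two to its memory bits. It walks to the third variable and performs a step that is allowed only if the clause is satisfied. It then revisits the first two variables to clear its memory. After the last clause it walks to the origin. The whole program has $n=O(\nu^{1+1/d})$ steps, each on one site or between neighboring sites.

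Step $j$ is a partial isometry $S_j$ that raises the step number from $j-1$ to $j$. We set

$$H=\frac1{8d+4}\sum_j(S_j+S_j^\dagger).$$

Steps on the same ordered pair of sites have orthogonal initial spaces and orthogonal final spaces, so their sum has norm at most one. Each $h_x$ collects $2d+1$ such pairs, counting the pair $(x,x)$. Hence $\|h_x\|\le1/2$, with $D=O(n)$ and $J_0=0$.

Initially, every variable is in the state $(|0\rangle+|1\rangle)/\sqrt2$, and there is one cursor, at step $0$ with cleared memory. This is a product state. The observable is the projector onto step number $n$ at the origin.

The variables are conserved. For each assignment, $H$ describes hopping along a path, and this path reaches step $n$ exactly if the assignment satisfies the formula. Therefore $C=0$ for an unsatisfiable formula.

For a satisfying assignment, put $\theta=t/(8d+4)$. There is one walk of length $n$ from end to end, and there are at most $\binom{n+2j}{j}$ walks of length $n+2j$. For large $n$, the modulus of the arrival amplitude is thus at least

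$$\frac{\theta^n}{n!}-\sum_{j\ge1}\frac{\theta^{n+2j}}{j!\,(n+j)!}\ge\frac{\theta^n}{n!}\Big(2-e^{\theta^2/(n+1)}\Big)\ge\frac{\theta^n}{2\,n!}.$$

A satisfiable formula hence gives $C\ge2^{-\nu}\,[\theta^n/(2\,n!)]^2$. The two cases are distinguished by an accuracy with $L$ of order $\nu^{1+1/d}\ln\nu$. Then $(L/\ln L)^{d/(d+1)}$ is of order $\nu$, and $D\le L$ for large $\nu$.

**Result 4.** *Assume the exponential time hypothesis and fix any $t>0$. No deterministic algorithm computes Eq. (9) for all systems of Result 2 with $P=\ell_0=1$, $J_0=0$ and $D\le L$ at the cost $\exp\{o[(L/\ln L)^{d/(d+1)}]\}$.*

For these systems, Eq. (21) gives $\exp[O(L^{d/(d+1)}\ln L)]$. The two bounds agree up to logarithmic factors in the exponent.

## VI. Summary and discussion

We have shown that the collisions of field quanta can be summed nonperturbatively, in infinite volume, with a guaranteed error and at a cost below every power of the inverse error. In the continuum, the four-photon formulation confines all collisions to a light cone, and the Pauli principle limits their number. On the lattice, every retained history crosses some shifted set of cuts only rarely, and counting variables assign each history to such a set.

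The lattice method also covers the nonabelian theories envisaged in Ref. [1]. For an $SU(N_c)$ link that starts without flux, $n$ collisions produce polynomials of degree $O(n)$ in the entries of the link matrix and their conjugates. These form a space of dimension polynomial in $n$, which the electric energy leaves invariant and on which it is $O(n^2)$. This is all that Section IV D requires. Equation (22) thus holds for lattice quantum chromodynamics, with insertions of bounded degree in the link matrices.

Our results concern a fixed ultraviolet cutoff and states prepared in a finite time, from the free vacuum in Section II and from a product state on the lattice. They do not address the removal of the cutoff, the exact interacting vacuum, or the long-time limit needed for on-shell form factors. The bound (1) allows more general initial states than ours, and Eq. (2) improves on it only when $L/T$ exceeds a power of $\ln(T+L)$.

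The lower bound applies to the general class (8), with a site dimension that grows with $L$ as it does for truncated gauge fields. It leaves room for faster methods that exploit the special structure of QED. Finally, our constants are large, and we make no claim about running times at modest accuracy. Whether sampling the skeletons leads to a practical scheme remains open.

## Appendix: Fermion signs and rounding

Order the cubes once and for all. Consider products $B_1B_2\cdots$ in which $B_c$ is supported in cube $c$ and has parity $\pi(B_c)\in\{0,1\}$. Two such products multiply according to

$$(B'_1B'_2\cdots)(B_1B_2\cdots)=(-1)^{\sum_{c>c'}\pi(B'_c)\pi(B_{c'})}\,(B'_1B_1)(B'_2B_2)\cdots.$$

In a site basis of definite parity, all matrix units have definite parity. The commutator with an even operator in cube $c$ acts on $B_c$ alone and preserves its parity. Hence all parities, and therefore all signs, are fixed by the skeleton and the insertions. The expectation of $B_1B_2\cdots$ in $|\phi\rangle$ is the product of the individual expectations, and both vanish if any factor is odd. This proves Eq. (19).

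The number $\tilde C$ is a polynomial of degree $Q^{O(1)}$ in the durations, the matrix elements, and the components of the site states and their conjugates. The moduli of its coefficients sum to at most $\exp(Q^{O(1)})$, and all its arguments are bounded by $Q$. Rounding the arguments to $Q^{O(1)}$ binary digits, with zeros kept, thus changes $\tilde C$ by less than $\varepsilon$.

The identities of Section IV C are algebraic and remain valid for the rounded data. They can be evaluated in exact rational arithmetic, with denominators built from powers of two and factorials up to $N!$. All numbers then have $Q^{O(1)}$ digits, which does not affect Eq. (21).
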